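\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\def\eps{\varepsilon}
\def\opt{\mathsf{opt}}
\def\cost{\mathsf{cost}}
\def\gain{\mathsf{gain}}
\def\size{\mathsf{size}}
\def\val{\mathsf{val}}
\def\poly{\operatorname{poly}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}

\title{Dynamic feedback arc set in tournaments and rank aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how to maintain a near-optimal ranking from pairwise comparisons that change over time.
This is the dynamic version of minimum feedback arc set in weighted tournaments, which includes Kemeny rank aggregation.
The static problem has had a polynomial-time approximation scheme since 2007, but to our knowledge no dynamic approximation scheme was known.
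We give two.
The first handles arc reversals, and more generally arbitrary changes to the weight of one pair.
It is deterministic and maintains a $(1+\eps)$-approximate ranking in \emph{constant worst-case} time per update, namely $2^{\poly(1/\eps)}$.
Its core is an algorithm that turns any ranking of cost $k$ into a $(1+\eps)$-approximate one in time linear in $k+1$, whatever the number of vertices.
The second handles insertions and deletions of vertices, with comparisons supplied by an oracle.
With high probability it maintains a $(1+\eps)$-approximate ranking, and for every fixed $\eps$ its expected amortized update time is polylogarithmic.
It therefore reads only a vanishing fraction of the comparisons.
\end{abstract}

\section{Introduction}
A \emph{weighted tournament} is a set $V$ with weights $w(u,v) \in [0,1]$ such that $w(u,v)+w(v,u)=1$ for all distinct $u,v$.
The \emph{feedback arc set} problem asks for an ordering $\pi$ of $V$ that minimizes
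\[
\cost(\pi) = \sum_{u \text{ before } v \text{ in } \pi} w(v,u).
\]
For weights in $\{0,1\}$, this is the number of backward arcs in an ordinary tournament.
If $w(u,v)$ is the fraction of voters who prefer $u$ to $v$, an optimal ordering is a \emph{Kemeny consensus} of their rankings.
The problem is a basic model in social choice, in learning to rank, and in the aggregation of search results.

The comparisons behind a ranking seldom stay fixed.
Results are revised, voters change their minds, and candidates join or leave.
Since the input has quadratic size, it is expensive even to read it again after each change.
Constant-factor approximations are easy to keep up to date, because sorting by score and randomized QuickSort both adapt well to updates.
The static approximation schemes are far more global, and it has not been known whether their guarantee can be maintained in constant or polylogarithmic time per update.
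We show that it can.

\subsection{Related work}
Feedback arc set is NP-hard even in unweighted tournaments~\cite{alon,cty}.
Ailon, Charikar and Newman~\cite{acn} showed that QuickSort has expected approximation ratio $3$ in the unweighted case and $5$ in the weighted case.
Sorting by score is a $5$-approximation~\cite{cfr}.
An additive error of $\eps n^2$ is achievable in polynomial time~\cite{afk,fk}.
Kenyon-Mathieu and Schudy~\cite{ks} obtained a polynomial-time approximation scheme by combining single-vertex moves with additive approximation on dense blocks.
Our Lemma~\ref{lem-structure} rests on the same two kinds of improvement.
Ailon~\cite{ailon}, and later Ailon, Begleiter and Ezra~\cite{abe}, showed that $n(\log n/\eps)^{O(1)}$ comparisons suffice for a $(1+\eps)$-approximation.
We use their idea of sampling comparisons at every distance scale.

The closest dynamic result is due to Zych-Pawlewicz and \.Zochowski~\cite{zz}.
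They support arc reversals in $O(\log^2 n)$ time, and decide in $O(3^K K\log^2 n)$ time whether the optimum is at most $K$.
Their queries are thus efficient only when the optimum is very small.
Alimi, Mehrabiun and Zarei~\cite{amz} study a different model, in which entire rankings arrive one at a time.

More is known for the related problem of correlation clustering.
Cao et al.~\cite{cao} obtain constant worst-case update time from static algorithms whose running time is linear in the cost of a given solution.
Recomputing periodically with an output-sensitive algorithm, for a problem whose optimum changes slowly, was used earlier by Agarwal et al.~\cite{acsxx} for geometric set cover and hitting set.
Section~\ref{sec-worst} applies this technique, and the new part is the static algorithm that it needs.
Constant-factor correlation clustering under vertex updates, in polylogarithmic time, is studied in~\cite{clmp,bdfwxz}.

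\subsection{Our results}
Let $\opt$ be the minimum cost of an ordering of the current tournament, and let $\eps\in(0,1]$.
Our data structures maintain an ordering of cost at most $(1+\eps)\opt$ and support the following queries.
\begin{itemize}\itemsep=0pt
\item \textbf{Rank query}: return the position of a given vertex.
\item \textbf{Select query}: return the vertex at a given position.
\end{itemize}

We consider two kinds of update.
A \emph{weight update} gives $w(u,v)$ a new value for one pair and adjusts $w(v,u)$ accordingly.
Reversing an arc is a special case.
A \emph{vertex update} inserts or deletes a vertex.
In this second model an oracle returns $w(u,v)$ in constant time for any two current vertices.
A weight update can be simulated by deleting and reinserting one endpoint.

Table~\ref{tab-results} lists our bounds.
For fixed $\eps$ the first is optimal.
In the second, $\Omega(\log N)$ oracle calls per update are necessary, since inserting the vertices of a transitive tournament sorts them.
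Also, the dependence on $1/\eps$ in the first bound cannot be made polynomial unless $\mathrm{P}=\mathrm{NP}$.

\begin{table}[h]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Updates} & \textbf{Ratio} & \textbf{Update time} & \textbf{Query time} & \textbf{Guarantee} \\
\hline
Weights & $1+\eps$ & $2^{\poly(1/\eps)}$, worst case & $O(1)$ & Deterministic \\
\hline
Vertices & $1+\eps$ & $(\log N)^{\poly(1/\eps)}$, expected amortized & $O(\log N)$ & High probability \\
\hline
\end{tabular}
\caption{Our results (Theorems~\ref{thm-weight} and~\ref{thm-vertex}). In the second row, $N$ bounds the number of updates, and the update sequence is fixed in advance.}
\label{tab-results}
\end{table}

\paragraph{Organization.}
Section~\ref{sec-prelim} fixes notation and Section~\ref{sec-overview} sketches the approach.
Section~\ref{sec-proposals} develops the improvement step on which both data structures rely.
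Sections~\ref{sec-weight} and~\ref{sec-vertex} treat weight updates and vertex updates.
The lemmas are proved in the appendix.

\section{Preliminaries} \label{sec-prelim}
We assume that arithmetic on weights takes constant time.
When an ordering $\pi$ of $n$ vertices is fixed, we identify each vertex with its position in $\{1,\dots,n\}$.

\paragraph{Wrong pairs.}
Inverting a pair $u<v$ lowers the cost by $a(u,v)=w(v,u)-w(u,v)\in[-1,1]$.
The pair is \emph{wrong} if $a(u,v)>0$, and $b(v)$ denotes the number of wrong pairs that contain $v$.
An ordering with no wrong pair is optimal.
Every wrong pair costs more than $1/2$, so
\begin{equation} \label{eq-b}
\sum_v b(v) \le 4\,\cost(\pi).
\end{equation}

\paragraph{Moves and plans.}
A \emph{move} $(v,x)$ assigns a non-integer real \emph{key} $x$ to the vertex $v$.
Its \emph{span} is the closed interval with endpoints $v$ and $x$, and its \emph{length} is $|x-v|$.
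A \emph{plan} is a set of moves of distinct vertices.
To apply a plan, we sort all vertices by key.
A vertex without a move uses its position as its key, and ties are broken by position.
The \emph{gain} of a plan is the resulting decrease in cost, that is, the sum of $a(u,v)$ over the pairs it inverts.
Two moves \emph{clash} if the span of each contains an endpoint of the span of the other.
Gains are additive apart from clashes.

\begin{lemma} \label{lem-add}
Let a plan $X$ be partitioned into plans $X_1,\dots,X_t$, and let $\kappa$ be the number of clashing pairs of moves that lie in different parts.
Then $|\gain(X)-\sum_i \gain(X_i)| \le 2\kappa$.
\end{lemma}

\paragraph{Additive approximation.}
We need additive approximation with specific running times.
The following lemma is a routine consequence of weak regularity~\cite{fk,flz} and exhaustive sampling~\cite{ggr}.

\begin{lemma} \label{lem-dense}
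Given an ordered weighted tournament on $m$ vertices and $\zeta>0$, an ordering whose cost exceeds the optimum by at most $\zeta m^2$ can be found
\begin{enumerate}\itemsep=0pt
\item[\textnormal{(a)}] deterministically in $2^{\poly(1/\zeta)}m^2$ time, and
\item[\textnormal{(b)}] with probability $1-\varphi$ in $2^{\poly(1/\zeta)}m\log^2(2/\varphi)$ time, together with an estimate, correct to within $\zeta m^2$, of its gain over the given ordering.
\end{enumerate}
\end{lemma}

\section{An overview of our two data structures} \label{sec-overview}
At each scale $s=1,2,4,\dots$ we look for two kinds of improvement, which we call \emph{proposals}.
One moves a single vertex by $O(s)$ positions and gains $\Omega(s)$.
The other reorders $O(s)$ consecutive vertices and gains $\Omega(s^2)$.
We show that an ordering with few proposals is nearly optimal.
Proposals may overlap heavily.
However, if each is selected with a small constant probability $p$, then the gain is linear in $p$ while the interference is quadratic in $p$.
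One round of selection therefore removes a constant fraction of the excess cost, with no loss in the number of scales.

For weight updates, we observe that proposals occur only where there are many wrong pairs.
All of them can then be found in time linear in the current cost, which pays for periodic recomputation.

A vertex update can change the cost by $\Theta(n)$, so that argument fails.
Instead we use the fact that a proposal of scale $s$ can be found by sampling, and survives a small multiple of $s$ updates near it.
We can therefore maintain the outcome of one round of selection.
We stack a constant number of rounds on a dynamic QuickSort.
Each round reads only the ordering below it, so updates cannot cascade back and forth.

\section{Improving an ordering by proposals} \label{sec-proposals}
Fix an ordering $\pi$ and a parameter $\gamma\in(0,1/1000]$, and put $\beta=\gamma^5/4$.
A \emph{scale} is a power of two that is at least $1$.
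A \emph{proposal of scale $s$} is a plan $P$ whose moves have length at most $20s$, and which has one of two types.
A \emph{single} proposal has one move, and $\size(P)=s$.
A \emph{block} proposal moves only vertices in an associated \emph{window} of at most $20s$ consecutive positions, and $\size(P)=s^2$.
The size of a family of proposals is the sum of their sizes.

\begin{definition}
A finite family $\cP$ of proposals is \textbf{$\gamma$-good} for $\pi$ if the following hold for every scale $s$.
\begin{enumerate}\itemsep=0pt
\item[\textnormal{(G1)}] Each vertex is moved by at most four proposals of scale $s$.
\item[\textnormal{(G2)}] Each proposal $P$ has $\gain(P)\ge\beta\,\size(P)$.
\item[\textnormal{(G3)}] If a vertex has a move of length at most $s$ and gain at least $\gamma s$, then it is moved by a single proposal of scale $s$.
\item[\textnormal{(G4)}] If an interval of at most $s$ positions can be reordered with gain at least $\gamma^5s^2$, then it lies in the window of a block proposal of scale $s$.
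\end{enumerate}
\end{definition}

A good family accounts for almost all of the excess cost.

\begin{lemma} \label{lem-structure}
If $\cP$ is $\gamma$-good for $\pi$, then $\cost(\pi)-\opt \le 21\,\size(\cP)+350\gamma\,\cost(\pi)$.
\end{lemma}

Conversely, a constant fraction of $\size(\cP)$ can be gained at once.
Order $\cP$ by non-decreasing scale.
For $\cS\subseteq\cP$, let $X(\cS)$ be the plan in which each vertex takes its move from the last proposal of $\cS$ that moves it, if there is one.
Suppose $P'$ precedes $P$ and has scale $s'$.
We define the \emph{conflict} $c(P',P)$ as a sum over all $(u,y)\in P'$ and $(v,x)\in P$.
The term is $80s'$ if $u=v$.
It is $2$ if $u\ne v$ and $u$ is within distance $20s'$ of $v$ or of $x$.
Otherwise it is $0$.

\begin{lemma} \label{lem-combine}
There is an absolute constant $C\ge1$ such that the conflicts of a $\gamma$-good family $\cP$ sum to at most $C\,\size(\cP)$.
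For every $\cS\subseteq\cP$,
\begin{equation} \label{eq-quad}
\gain(X(\cS)) \ \ge\ \sum_{P\in\cS}\gain(P)-\sum_{\substack{P',P\in\cS\\ P' \text{ precedes } P}}c(P',P).
\end{equation}
If each proposal is put in $\cS$ independently with probability $p=\beta/(2C)$, then the right-hand side has expectation at least $\rho\,\size(\cP)$, where $\rho=\rho(\gamma)=\beta^2/(4C)$.
\end{lemma}

No plan gains more than $\cost(\pi)-\opt$.
Hence every $\gamma$-good family satisfies
\begin{equation} \label{eq-lower}
\rho\,\size(\cP)\le\cost(\pi)-\opt .
\end{equation}

\section{First data structure: Weight updates} \label{sec-weight}
In this section the vertex set is fixed and the weights are stored in a matrix.
An \emph{annotated ordering} consists of arrays for $\pi$ and its inverse, the value $\cost(\pi)$, the counters $b(v)$, and a doubly linked list of the vertices with $b(v)>0$.
All of this can be updated in $O(1)$ time when one weight changes or two adjacent vertices are swapped.
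We also keep work tables indexed by scale and position.
They are allocated once and cleaned after each use.

\subsection{An output-sensitive approximation scheme}
\begin{theorem} \label{thm-static}
There is a deterministic algorithm that transforms an annotated ordering of cost $k$ into an annotated ordering of cost at most $(1+\eps)\opt$ in $2^{\poly(1/\eps)}(k+1)$ time.
\end{theorem}

Set $\gamma=\eps/1000$.
The algorithm works in rounds.
Each round builds a $\gamma$-good family for the current ordering $\pi$, and then either stops or improves $\pi$.

\paragraph{Finding the proposals.}
A move of $v$ with gain at least $\gamma s$ requires $b(v)\ge\gamma s$.
For each $v$ with $b(v)>0$ and each scale $s\le b(v)/\gamma$, we scan the $s$ positions on either side of $v$ and find the best move of length at most $s$ with a half-integer key.
We keep it as a single proposal if its gain is at least $\gamma s$.
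This gives (G3).
The sum of $s$ over all scans is at most $2\sum_v b(v)/\gamma$.

For blocks we use the windows $\{is+1,\dots,(i+2)s\}\cap\{1,\dots,n\}$ with $i\ge0$.
Call such a window \emph{heavy} if it has at least $\gamma^5s$ vertices with $b(v)\ge\gamma^5s$.
An interval as in (G4) contains at least $\gamma^5s^2$ wrong pairs, and hence at least $2\gamma^5s^2$ endpoints of these pairs.
Vertices with $b(v)<\gamma^5s$ supply fewer than $\gamma^5s^2$ endpoints, and every other vertex supplies at most $s$.
So the interval lies in a heavy window.

We find the heavy windows by letting each $v$ increment the counters of its at most two windows at each scale $s\le b(v)/\gamma^5$.
The same incidences give
\[
\sum_{\text{heavy windows}} s^2 \ \le\ \sum_v\ \sum_{s\le b(v)/\gamma^5}\frac{2s}{\gamma^5}\ \le\ \frac{4}{\gamma^{10}}\sum_v b(v).
\]
On each heavy window we run Lemma~\ref{lem-dense}(a) with additive error $\beta s^2$ and compute the exact gain of the result.
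If the gain is at least $\beta s^2$, we keep the result as a block proposal, in which a vertex sent to position $j$ has key $j+1/2$.
Since $\gamma^5=4\beta$, this gives (G4).
Conditions (G1) and (G2) hold by construction.
By~\eqref{eq-b}, the family $\cP$ has size at most $\poly(1/\eps)\cost(\pi)$, and it is found in $2^{\poly(1/\eps)}\cost(\pi)+O(1)$ time.

\paragraph{Improving the ordering.}
If $\size(\cP)\le\gamma\,\cost(\pi)$, we stop.
Otherwise we list the nonzero terms of all conflicts.
For one move of scale $s$, this requires inspecting $O(s')$ table entries at each scale $s'\le s$.
The total time is $O(\size(\cP))$.
The right-hand side of~\eqref{eq-quad} is now an explicit quadratic function of the indicator variables of $\cS$.
The method of conditional expectations, which reads each term at most twice, finds $\cS$ with $\gain(X(\cS))\ge\rho\,\size(\cP)$.

The moves of $X(\cS)$ have total length $O(\size(\cP))$.
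We mark all positions in their spans.
If a pair is inverted, then its two positions and all positions between them are marked.
So we can apply the plan by running insertion sort on each maximal run of marked positions.
The two vertices of an inverted pair are at distance at most twice the length of the longer of their moves.
Hence there are $O(\size(\cP))$ adjacent swaps, and each keeps the annotation correct in $O(1)$ time.

\paragraph{Correctness and time analysis.}
When the algorithm stops, Lemma~\ref{lem-structure} gives $\cost(\pi)-\opt\le371\gamma\,\cost(\pi)$, which implies $\cost(\pi)\le(1+\eps)\opt$.
Every earlier round multiplies the cost by at most $1-\rho\gamma$.
Such a round also has a wrong pair, so it starts with cost above $1/2$.
The running times of the rounds are therefore bounded by a geometric series with sum $2^{\poly(1/\eps)}(k+1)$.
This proves Theorem~\ref{thm-static}.

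\subsection{Putting everything together} \label{sec-worst}
Let $\delta=\eps/20$, and let $\mathcal{A}$ be the algorithm of Theorem~\ref{thm-static} with accuracy $\delta$.

\paragraph{The data structure.}
We keep two copies of the weight matrix, each with its own annotated ordering.
One copy is \emph{public} and answers the queries, and the other is \emph{private}.
Initially we run $\mathcal{A}$ on both, starting from any ordering.

\paragraph{Update and recomputation.}
The updates are divided into phases.
At the start of a phase both matrices are current.
Let $k$ be the cost of the private ordering at that moment.
\begin{itemize}\itemsep=0pt
\item If $\delta k<1$, the phase is \emph{short} and has one update.
We apply the update to both copies and run $\mathcal{A}$ to completion on both.
\item Otherwise the phase is \emph{long} and has $\lfloor\delta k\rfloor$ updates.
Each is applied at once to the public copy and queued for the private copy.
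Meanwhile we run $\mathcal{A}$ on the private copy and then empty the queue, spreading this work evenly over the phase.
At the end the two copies exchange roles.
\end{itemize}

\paragraph{Correctness.}
We show by induction on time that the public ordering is $(1+\eps)$-approximate after every update, and that both orderings are $(1+\eps)$-approximate at the end of every phase.
One update changes $\opt$, and the cost of any fixed ordering, by at most $1$.
By induction, a long phase has at most $2\delta$ times as many updates as the optimum at its start.

Consider an ordering that $\mathcal{A}$ computed for weights with optimum $z$.
It is used only until at most two long phases have elapsed since those weights were current.
These phases have at most $2\delta z+2\delta(1+2\delta)z\le5\delta z$ updates.
Throughout, the ordering has cost at most $(1+6\delta)z$ and the optimum is at least $(1-5\delta)z$.
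The ratio is at most $1+\eps$.

\paragraph{Time analysis.}
In a short phase both orderings have cost $O(1/\delta)$, because the public one has cost at most $2\opt\le2k$ before the update.
In a long phase, $2^{\poly(1/\eps)}(k+1)$ work is spread over $\Omega(\delta(k+1))$ updates.
We have proved the following.

\begin{theorem} \label{thm-weight}
There is a deterministic data structure that maintains a $(1+\eps)$-approximate ordering of an $n$-vertex weighted tournament, and its exact cost, in $2^{\poly(1/\eps)}$ worst-case time per weight update.
Queries take $O(1)$ time and the construction takes $2^{\poly(1/\eps)}n^2$ time.
\end{theorem}

When a voter swaps two adjacent candidates, exactly one pair changes weight.

\begin{corollary}
A $(1+\eps)$-approximate Kemeny consensus can be maintained deterministically in $2^{\poly(1/\eps)}$ worst-case time per adjacent swap in a voter's ranking, for any numbers of voters and candidates.
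\end{corollary}

\section{Second data structure: Vertex updates} \label{sec-vertex}
We start from the empty tournament and process at most $N\ge4$ vertex updates, fixed in advance.
A \emph{dynamic ordering} is an ordering that undergoes \emph{edits}.
An edit deletes a vertex or inserts one at a given rank.
Relocating a vertex counts as two edits, and the reinserted vertex is treated as new.

\subsection{Warm-up: A constant approximation}
Give each vertex a random priority, as in a treap~\cite{sa}.
Run QuickSort on the majority tournament, with ties broken by vertex names, always pivoting on the vertex of earliest priority.
The expected cost of the result is at most $5\,\opt$~\cite{acn}.

\begin{lemma} \label{lem-quick}
This ordering can be maintained with $O(\log N)$ expected edits and $\log^{O(1)}N$ expected time per vertex update.
\end{lemma}

\subsection{An improvement layer}
The main step is a data structure that maintains one round of selection.

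\begin{theorem} \label{thm-layer}
Let $\gamma\in(0,1/1000]$ and $\varphi\in(0,1/N]$.
There is a randomized data structure, called a \textbf{$\gamma$-layer}, that receives a dynamic ordering $\pi$ chosen independently of its random bits.
It maintains a family $\cP$ of proposals, the number $\size(\cP)$, a subfamily $\cS$, and the dynamic ordering $\pi'$ obtained by applying $X(\cS)$ to $\pi$.
It has the following properties.
\begin{enumerate}\itemsep=0pt
\item At any fixed time, $\cP$ is $\gamma$-good for $\pi$ with probability at least $1-\varphi$.
\item Given $\cP$, each proposal belongs to $\cS$ independently with the probability $p$ of Lemma~\ref{lem-combine}.
\item An edit of $\pi$ causes $\poly(1/\gamma)\log N$ edits of $\pi'$ and takes $2^{\poly(1/\gamma)}\log^{O(1)}(1/\varphi)$ time, both amortized.
\end{enumerate}
\end{theorem}

Put $\eta=\beta/100$.
We use only the scales $s\le N/\gamma^3$, since (G3) and (G4) are vacuous at larger scales.

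\paragraph{The construction.}
We keep a list $L$ that contains the vertices in the order $\pi$, interspersed with \emph{separators} and \emph{markers}.
A newly inserted vertex goes immediately after its predecessor in $\pi$, or at the front if it has none.
A marker represents the key of a move.
If it lies between positions $i$ and $i+1$, its key is a number in $(i,i+1)$, and keys increase along $L$.
Only the order of the keys matters, so they are not stored.

The separators of scale $s$ cut $L$ into \emph{cells}.
Every cell has at most $5s$ vertices, and at least $s$ unless it is the only cell of its scale.
The \emph{window} of a cell is its union with its at most two neighbors.
A cell owns at most one single proposal for each of its vertices, and at most one block proposal for its window.
All their markers lie inside the window.
Thus (G1) and the bound on the lengths of moves always hold.

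\paragraph{Computing the proposals of a cell.}
Let $W$ be the set of at most $15s$ vertices in the window.
To \emph{test} a vertex $v$ of the cell, sample $t$ vertices of $W$ uniformly with replacement.
For each gap of $W$, estimate the gain of moving $v$ there by summing $a(\cdot,\cdot)$ over the sampled vertices that $v$ passes and multiplying by $|W|/t$.
By Hoeffding's inequality, $t=O(\eta^{-2}\log(1/(\gamma\varphi)))$ makes all these estimates correct to within $\eta s$, except with probability $(\gamma\varphi)^{10}$.
We find the best estimate by sorting the sample and taking prefix sums.
If it is at least $\gamma s/2$, we create a single proposal with a marker in the corresponding gap.

For the block proposal, run Lemma~\ref{lem-dense}(b) on $W$ with additive error $\eta s^2$ and failure probability $(\gamma\varphi)^{10}$.
If the estimated gain is at least $2\beta s^2$, we create a proposal.
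The marker of the vertex with new rank $j$ goes immediately after the $j$-th vertex of $W$.

\paragraph{Update and reconstruction.}
Each cell counts the edits that occur in it.
When the count reaches $\lceil\eta s\rceil$, the cell is \emph{renewed} as follows.
If it has fewer than $2s$ vertices, we merge it with a neighbor, if there is one.
If the resulting cell has more than $4s$ vertices, we split it in half.
We reset the counters of the one or two resulting cells.
Finally, we discard the proposals of the old cells and compute afresh those of the resulting cells and their neighbors.

A cell leaves a renewal with at most $4s$ vertices, and with at least $2s$ unless it is the only cell.
It undergoes at most $s$ edits before its next renewal.
So the bounds on cell sizes are preserved.

In addition, an inserted vertex is tested at once at every scale.
A deleted vertex loses its single proposals, and its moves are removed from the block proposals.

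\paragraph{Maintaining the output.}
When a proposal is created, an independent coin puts it in $\cS$ with probability $p$.
Proposals of equal scale are ordered by creation time.
The coins influence neither $L$ nor $\cP$, which proves the second property.
Each vertex has one \emph{active} item in $L$.
This is its marker in the last proposal of $\cS$ that moves it, or the vertex itself if there is no such proposal.
The order of the active items is $\pi'$.
We store $L$ in a balanced tree with subtree counts of vertices and of active items.
The tree supports sampling from a window, as well as rank and select queries for both $\pi$ and $\pi'$.

\paragraph{Correctness.}
A cell recomputes its proposals whenever a cell of its window is renewed.
So fewer than $3\eta s$ edits have occurred in the window since the last such computation.
This leaves enough slack in the thresholds, and the next lemma gives the first property.

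\begin{lemma} \label{lem-stale}
At any fixed time, $\cP$ is $\gamma$-good for $\pi$ with probability at least $1-\varphi$.
\end{lemma}

\paragraph{Time analysis.}
A renewal at scale $s$ creates or removes $O(s)$ markers and takes $2^{\poly(1/\gamma)}s\log^{O(1)}(1/\varphi)$ time.
We charge it to the at least $\eta s$ edits counted by the cell.
Creating or removing a marker changes the active item of at most one vertex, and so causes at most two edits of $\pi'$.
There are $O(\log(N/\gamma))$ scales.
Summing over them gives the third property and completes the proof of Theorem~\ref{thm-layer}.

\subsection{Putting everything together}
A \emph{$\gamma$-stack} consists of the ordering $\pi_0$ of Lemma~\ref{lem-quick} and $T=\lceil(42/\rho)\ln(1/\gamma)\rceil$ independent $\gamma$-layers.
Layer $i$ has input $\pi_{i-1}$ and output $\pi_i$.
We choose $\varphi\le1/(4T)$.
When a vertex leaves the tournament, each layer passes on its deletion before any other edit, so the oracle is never asked about it again.

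\begin{lemma} \label{lem-stack}
At any fixed time, $\cost(\pi_T)\le(1+3000\gamma)\opt$ with probability at least $1/2$.
\end{lemma}

We would like to run several stacks and use the best one, but we do not know their costs.
The size of a good family serves as a substitute.
Let
\[
\gamma_1=\eps/1000,\qquad \gamma_2=\rho(\gamma_1)\,\gamma_1/3000 .
\]
We run $R=\lceil3\log_2N\rceil$ independent $\gamma_2$-stacks.
The output of each feeds a further $\gamma_1$-layer, called its \emph{checker}, with failure probability $1/(RN^3)$.
Queries are answered from the stack whose checker has the family of smallest size.

Fix a time.
With probability at least $1-2/N^3$, all checkers hold good families, and some stack has excess cost at most $\rho(\gamma_1)\gamma_1\opt$.
By~\eqref{eq-lower}, the family of that stack's checker has size at most $\gamma_1\opt$.
The same size bound then holds for the stack that we use.
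By Lemma~\ref{lem-structure}, its ordering $\pi$ satisfies $\cost(\pi)-\opt\le371\gamma_1\cost(\pi)$, and so is $(1+\eps)$-approximate.
We finish with a union bound over the $N$ updates.

Each stack has $\poly(1/\eps)$ layers, and each layer multiplies the number of edits by at most $\poly(1/\eps)\log N$.
Together with Lemma~\ref{lem-quick}, this gives our second main result.

\begin{theorem} \label{thm-vertex}
There is a randomized data structure with the following guarantee.
For any fixed sequence of at most $N$ vertex updates starting from the empty tournament, with probability at least $1-1/N$, its ordering is $(1+\eps)$-approximate after every update.
The expected amortized update time, including oracle calls, is $(\log N)^{\poly(1/\eps)}$.
For fixed $\eps$, queries take $O(\log N)$ time.
\end{theorem}

With $m$ voters, a weight can be computed from $m$ comparisons.

\begin{corollary}
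In the same setting, a $(1+\eps)$-approximate Kemeny consensus of $m$ voters can be maintained under insertions and deletions of candidates in $m(\log N)^{\poly(1/\eps)}$ expected amortized time, given constant-time access to each voter's pairwise preferences.
\end{corollary}

\appendix

\section{Missing proofs}

\subsection{Proof of Lemma~\ref{lem-add}}
We compare the contributions of one pair $\{u,v\}$ to $\gain(X)$ and to $\sum_i\gain(X_i)$.
They are equal if at most one of the two vertices moves, or if both move in the same part.
So let $(u,y)\in X_i$ and $(v,x)\in X_j$ with $i\ne j$.
No other part inverts the pair.

If the two moves do not clash, we may assume by symmetry that the span of $(u,y)$ contains neither $v$ nor $x$.
Since it misses $v$, the plan $X_i$ does not invert the pair.
Since it misses $x$, the numbers $u$ and $y$ lie on the same side of $x$, so $X$ inverts the pair exactly when $X_j$ does.
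The contributions are again equal.
If the moves clash, the contributions differ by at most $2$.

\subsection{Proof of Lemma~\ref{lem-dense}}
It suffices to achieve error $O(\zeta m^2)$ and then rescale $\zeta$.
Let $M(u,v)=w(u,v)-w(v,u)$, with zeros on the diagonal.
The \emph{value} of an ordering is the sum of $M(u,v)$ over pairs with $u$ before $v$.
It equals $\binom m2$ minus twice the cost.

Put $q=\lceil1/\zeta\rceil$.
For a labeling $\lambda$ of the vertices by $\{1,\dots,q\}$, let $\val(\lambda)=\sum_{\lambda(u)<\lambda(v)}M(u,v)$.
Cutting an optimal ordering into $q$ nearly equal pieces gives a labeling that loses at most $\zeta m^2$ in value.
Conversely, sort the vertices by label and break ties either by the given ordering or by its reverse.
One of these two orderings has value at least $\val(\lambda)$.
So it suffices to maximize $\val$ to within $O(\zeta m^2)$.

\smallskip\noindent\textbf{Part (a).}
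We use the following theorem of Fox, Lov\'asz and Zhao~\cite[Theorem~2.1]{flz}.
Given $\xi>0$ and $M\in[-1,1]^{m\times m}$, a deterministic algorithm finds, in $\xi^{-O(1)}m^2$ time, sets $S_i,T_i$ and reals $c_i$ for $i\le r=O(\xi^{-16})$, such that $M'=\sum_ic_i\mathbf 1_{S_i}\mathbf 1_{T_i}^\top$ is within $\xi m$ of $M$ in spectral norm.

Take $\xi=\zeta/q$, and define $\val'$ from $M'$ in the same way as $\val$ from $M$.
Each is a sum over at most $q$ submatrices, so $|\val(\lambda)-\val'(\lambda)|\le\zeta m^2$.
Moreover, $\val'(\lambda)$ depends only on the \emph{profile} of $\lambda$, that is, on the numbers $|S_i\cap\lambda^{-1}(j)|$ and $|T_i\cap\lambda^{-1}(j)|$.

The sets $S_i,T_i$ divide the vertices into at most $4^r$ atoms.
Let $t=\max\{1,\lfloor\zeta m/(q4^r)\rfloor\}$.
Split each atom into groups of exactly $t$ vertices and fewer than $t$ leftovers.
There are at most $g=2q4^r/\zeta$ groups.
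Call a labeling \emph{coarse} if it is constant on each group and gives label $1$ to the leftovers.

Take an optimal labeling.
By changing at most $q(t-1)$ labels per atom to $1$, we can make every other label occur a multiple of $t$ times in each atom.
This changes at most $\zeta m$ labels and loses at most $2\zeta m^2$ in value.
The result has the same profile as a coarse labeling.
Hence a coarse labeling that maximizes $\val'$ is within $4\zeta m^2$ of the maximum of $\val$.
We find one by dynamic programming over the groups, recording the attainable profiles.
There are at most $(g+1)^{2rq}=2^{\poly(1/\zeta)}$ of them.

\smallskip\noindent\textbf{Part (b).}
Split the vertices into $q$ groups of nearly equal size.
For each group $i$, draw an independent uniform sample $R_i$ of $t=\lceil(q/\zeta)^2\rceil$ vertices with replacement.
Each of the $q^{qt}$ ways of labeling the entries of the samples gives a candidate labeling.
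In it, a vertex $v$ of group $i$ receives the label $j$ that maximizes
\[
\frac mt\sum_{u\in R_i}M(v,u)\operatorname{sign}(\text{label of }u\text{ in }R_i-j).
\]

Let $\lambda_0$ be optimal.
Obtain $\lambda_i$ from $\lambda_{i-1}$ by relabeling group $i$ by this rule, with $R_i$ labeled according to $\lambda_{i-1}$.
Then $\lambda_q$ is a candidate.
Since $R_i$ is independent of $\lambda_{i-1}$, the displayed sum estimates the contribution of $v$ with label $j$ against $\lambda_{i-1}$ with expected absolute error at most $m/\sqrt t$.
Relabeling $v$ alone thus loses at most $2qm/\sqrt t\le2\zeta m$ in expectation.
Relabeling a whole group at once adds an error of at most $4$ per pair inside the group, and there are at most $\zeta m^2/2$ such pairs in all.
So $\val(\lambda_0)-\val(\lambda_q)$ is non-negative and has expectation at most $4\zeta m^2$.
It is at most $8\zeta m^2$ with probability at least $1/2$.

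Repeat this $O(\log(2/\varphi))$ times, and convert each candidate into its two orderings.
Estimate the gain of each ordering from $\poly(1/\zeta)\log(2/\varphi)$ random pairs.
By Hoeffding's inequality, all estimates are correct to within $\zeta m^2$ with probability $1-\varphi/2$.
Return the ordering with the best estimate.

\subsection{Proof of Lemma~\ref{lem-structure}}
Let $\sigma(v)$ be the position of $v$ in an optimal ordering $\sigma$.
Let $X$ consist of the moves $(v,\sigma(v)+1/2)$ with $\sigma(v)\ne v$.
Applying $X$ gives $\sigma$, so $\gain(X)=\cost(\pi)-\opt$.
Write $d_v$ for the length of the move of $v$, and $D=\sum_vd_v$.
Then $1/2\le d_v\le\frac32|\sigma(v)-v|$.
As in~\cite{dg}, $|\sigma(v)-v|$ is at most the number of inverted pairs that contain $v$.
Every inverted pair contributes exactly $1$ to $\cost(\pi)+\cost(\sigma)\le2\,\cost(\pi)$.
Therefore
\begin{equation} \label{eq-D}
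D\le6\,\cost(\pi).
\end{equation}

\paragraph{Partitioning the moves.}
We may assume that $X$ is nonempty.
Let $s(v)$ be the scale in $[d_v/\gamma,\,2d_v/\gamma)$, and let $s^*$ be the largest $s(v)$.
Choose $\tau$ uniformly from $[0,s^*)$.
The \emph{tiles} of scale $s\le s^*$ are the intervals $[\tau+is,\tau+(i+1)s)$ with $i\in\mathbb Z$.
Any two tiles are nested or disjoint.
The \emph{mass} of a tile is the total length of the moves whose spans it contains.
A tile of scale $s$ is \emph{busy} if its mass is at least $\gamma^4s^2$.
For each maximal busy tile, the moves whose spans it contains form one part of $X$.
Every remaining move forms a part by itself.

\paragraph{Counting clashes.}
Charge each clash between different parts to the longer of its two moves, breaking ties arbitrarily.
Fix a move of $v$, and consider the vertices $u$ whose clashes are charged to it.
The span of such a $u$ has length at most $d_v$ and contains an endpoint of the span of $v$.
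It therefore lies in $J=[v-2d_v,v+2d_v]$.
In particular, there are at most $4d_v$ such $u$.

With probability at most $4d_v/s(v)\le4\gamma$, no tile of scale $s(v)$ contains $J$.
This case contributes at most $16\gamma d_v$ to the expected charge.
Otherwise let $Q$ be the tile of scale $s(v)$ that contains $J$.
If $Q$ is busy, all moves with spans in $J$ belong to the same part, and the charge is zero.
If $Q$ is not busy, the number of $u$ with $d_u>\gamma d_v$ is at most
\[
\frac{\gamma^4s(v)^2}{\gamma d_v}\le4\gamma d_v .
\]
A vertex $u$ with $d_u\le\gamma d_v$ lies within $\gamma d_v$ of an endpoint of the span of $v$, and can exist only if $\gamma d_v\ge1/2$.
There are thus at most $8\gamma d_v$ of these.

The expected charge to $v$ is at most $28\gamma d_v$.
Fix $\tau$ such that the total charge is at most $28\gamma D$.
By Lemma~\ref{lem-add}, $\gain(X)$ is at most $56\gamma D$ plus the sum of the gains of the parts.

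\paragraph{Bounding the parts.}
Consider a move of $v$ that lies in no busy tile, and choose a scale $s\in[d_v,2d_v]$.
The move has gain at most $s$.
If its gain is at least $\gamma s$, then (G3) provides a single proposal of size $s$ that moves $v$.
These proposals are distinct for distinct vertices.
Otherwise its gain is less than $2\gamma d_v$.

Now consider the part of a maximal busy tile of scale $s$.
It reorders an interval of at most $s$ positions, so its gain is at most $s^2$.
If its gain is at least $\gamma^5s^2$, then (G4) provides a block proposal of size $s^2$ whose window contains this interval.
A window of scale $s$ meets at most $21$ tiles of scale $s$, so each proposal is used at most $21$ times.
Otherwise the gain is less than $\gamma$ times the mass of the tile.

Altogether, $\gain(X)\le21\,\size(\cP)+58\gamma D$, and~\eqref{eq-D} completes the proof.

\subsection{Proof of Lemma~\ref{lem-combine}}
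Fix a move of a proposal $P$ of scale $s$.
By (G1), its terms with earlier proposals of scale $s'$ sum to at most $4\cdot80s'+2\cdot4\cdot2(40s'+1)=O(s')$.
Over all scales $s'\le s$ this is $O(s)$.
Since $s|P|\le20\,\size(P)$, the conflicts sum to $O(\size(\cP))$.

To prove~\eqref{eq-quad}, remove from each $P'\in\cS$ the moves that are overridden by later proposals of $\cS$.
Suppose $P'$ has scale $s'$ and the move of $u$ is removed.
Any pair inverted by a subset of $P'$ consists of vertices at distance at most $40s'$.
So the removal affects at most $80s'$ pairs and lowers the gain by at most $80s'$.
This is the term for $u=v$ in the conflict with the overriding proposal.

The trimmed proposals partition $X(\cS)$.
Suppose $(u,y)\in P'$ clashes with a move $(v,x)$ of a later proposal, where $u\ne v$.
Then the span of $(u,y)$ contains $v$ or $x$, so $u$ is within $20s'$ of one of them.
The conflict therefore has a term $2$ for this pair, and Lemma~\ref{lem-add} gives~\eqref{eq-quad}.

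Finally, by (G2), the expectation is at least $(p\beta-p^2C)\size(\cP)=\rho\,\size(\cP)$.

\subsection{Proof of Lemma~\ref{lem-quick}}
We store the recursion tree of QuickSort with subtree sizes.
To insert $v$, we descend by comparing $v$ with the pivots until we reach an empty subtree or a pivot of later priority.
We then rebuild that subtree with $v$ as its root.
To delete $v$, we rebuild its subtree without it.
The rest of the tree is unaffected.
Let $t(v)$ be the size of the subtree of $v$ in the tree that contains $v$.
The update causes at most $2t(v)$ edits.

Given that $v$ belongs to a subproblem $Q$, it is the pivot of $Q$ with probability $1/|Q|$, and then $t(v)=|Q|$.
Each level that $v$ reaches thus contributes $1$ to $\mathbb E[t(v)]$.
So $\mathbb E[t(v)]$ is one plus the expected depth of $v$.

The depth is logarithmic even for non-transitive tournaments~\cite{am}, for the following reason.
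Any $j$ vertices of a tournament include one of out-degree at least $(j-1)/2$.
So in a tournament on $m$ vertices, fewer than $m/4+1$ vertices have out-degree below $m/8$, and the same holds for in-degree.
For $m\ge8$, a random pivot therefore leaves at most $7m/8$ vertices on each side with probability at least $1/4$.
By a Chernoff bound, the tree has height $O(\log N)$ with probability $1-N^{-10}$.

It follows that $\mathbb E[t(v)]=O(\log N)$.
When the height is $O(\log N)$ before and after the update, the update takes $t(v)\log^{O(1)}N$ time.
In all cases it takes $O(N^3)$ time.
This gives the expected time bound.

\subsection{Proof of Lemma~\ref{lem-stale}}
Consider the latest test of each current vertex and the latest block computation of each current cell, at every scale.
There are $O(N\log(N/\gamma))$ of these.
Which computations they are depends only on the input, and each fails with probability at most $(\gamma\varphi)^{10}$.
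So with probability at least $1-\varphi$ none of them fails, and we assume this.
We have already noted that (G1) holds.

Fix a cell of scale $s$.
Since any of its latest computations, its window has kept the same outer separators and has undergone fewer than $3\eta s$ edits.
Surviving vertices and markers keep their relative order in $L$.
Hence the gain of moving a surviving vertex to a fixed place in the window has changed by at most $3\eta s$.
The window always has at most $15s$ vertices.
So at most $45\eta s^2$ of its pairs, at the time of the computation or now, involve an edited vertex.

\paragraph{Condition (G2).}
A single proposal now has gain at least $\gamma s/2-\eta s-3\eta s\ge\beta s$.
A block proposal now has gain at least $2\beta s^2-\eta s^2-45\eta s^2\ge\beta s^2$.

\paragraph{Condition (G3).}
Suppose $v$ now has a move of length at most $s$ and gain at least $\gamma s$.
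Neighboring cells have at least $s$ vertices, so the same relocation can be made inside the window of the cell of $v$.
At the latest test of $v$, moving it to that place had gain at least $\gamma s-3\eta s$.
The best estimate was then at least $\gamma s-4\eta s\ge\gamma s/2$, and a proposal was created.

\paragraph{Condition (G4).}
Suppose an interval of at most $s$ positions can now be reordered with gain at least $\gamma^5s^2=4\beta s^2$.
The interval lies in the window of the cell that contains its first vertex.
Consider that window at the time of its latest block computation.
Permute the vertices that survive until now among their own positions, in the order given by the reordering.
This has gain at least $4\beta s^2-45\eta s^2$.
The estimate returned by Lemma~\ref{lem-dense}(b) was therefore at least $4\beta s^2-47\eta s^2\ge2\beta s^2$, and a proposal was created.

\subsection{Proof of Lemma~\ref{lem-stack}}
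Fix a time and let $e_i=\cost(\pi_i)-\opt\ge0$.
Let $A_i$ be the event that the families of layers $1,\dots,i$ are all good.
The input of a layer is independent of its random bits, so Theorem~\ref{thm-layer} applies to each layer and $\Pr[A_T]\ge3/4$.

Condition on the first $i$ layers, including $\pi_0$, and on the family $\cP$ of layer $i+1$.
Suppose $\cP$ is good.
Since $350\gamma\le1/2$, Lemma~\ref{lem-structure} gives $21\,\size(\cP)\ge e_i/2-350\gamma\,\opt$.
By Lemma~\ref{lem-combine}, the expectation of $e_{i+1}$ over the coins of layer $i+1$ is at most
\[
e_i-\rho\,\size(\cP)\ \le\ \Bigl(1-\frac\rho{42}\Bigr)e_i+\frac\rho{42}\cdot700\gamma\,\opt .
\]
The right-hand side is non-negative.
So the numbers $x_i=\mathbb E[e_i\mathbf 1_{A_i}]$ satisfy $x_{i+1}\le(1-\rho/42)x_i+(\rho/42)\cdot700\gamma\,\opt$.
As $x_0\le4\,\opt$, the choice of $T$ gives $x_T\le704\gamma\,\opt$.

By Markov's inequality, the probability that $A_T$ holds and $e_T>3000\gamma\,\opt$ is at most $1/4$.
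This includes the case $\opt=0$, where $x_T=0$.
Hence $e_T\le3000\gamma\,\opt$ with probability at least $1/2$.

\end{document}
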